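\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\ded}{ded}
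\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[The exact Krull dimension of $\Ainf$]{The exact Krull dimension of $\Ainf$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a perfect complete valuation ring of rank one in characteristic $p$, with arbitrary residue field, and let $\Ainf$ be its ring of $\OO_E$-Witt vectors. We prove that the order types of chains of prime ideals in $\Ainf$ are exactly those of chains of subsets of $\R$. So the Krull dimension of $\Ainf$ is the cardinal $\ded\fc$, which exceeds the continuum $\fc$ and does not depend on $R$. We prove the same for perfectoid Tate algebras, and determine the valuation rings of higher rank whose Witt vectors have these same chains.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a complete discretely valued field of either characteristic, with uniformizer $\pi$ and finite residue field $\F_q$ of characteristic $p$. Write $W=W_{\OO_E}$ for the functor of $\OO_E$-Witt vectors. Let $R$ be a perfect complete valuation ring of rank one over $\F_q$, with maximal ideal $\fm$, and put $\Ainf=W(R)$. As in \cite{LMO}, an infinite Krull dimension is understood as the supremum of the cardinalities of chains of prime ideals. Put $\fc=2^{\aleph_0}$, and let $\ded\fc$ be the supremum of the cardinalities of chains of subsets of $\R$, ordered by inclusion. Our main result is a theorem of ZFC, with no restriction on the size of $R$.

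\begin{theorem}\label{thm:main}
A totally ordered set is isomorphic to a chain of prime ideals of $\Ainf$ if and only if it is isomorphic to a chain of subsets of $\R$. In particular, $\dim\Ainf=\ded\fc$.
\end{theorem}

In equal characteristic $\Ainf=R[\![\pi]\!]$. Arnold \cite{Arn} showed that this ring has infinite dimension, Kang--Park \cite{KP} obtained the lower bound $\fc$, and Toan--Kang \cite{TK1,TK2} raised it to $2^{\aleph_1}$. By counting, the last bound is exact if $|R|=\fc$ and the continuum hypothesis holds. In mixed characteristic, Lang--Ludwig \cite{LL} proved that the dimension is infinite, and Du \cite{Du} proved that it is at least $\fc$.

The lower bound in Theorem~\ref{thm:main} strengthens all of these. For example, if Martin's axiom holds and the continuum hypothesis fails, then $2^{\aleph_1}=\fc$, whereas $\ded\fc=2^{\fc}$. The upper bound is immediate when $|R|=\fc$, and most of our work goes into showing that it holds for every $R$. The theorem has the following consequences.

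\begin{corollary}\label{cor:main}
\begin{enumerate}
\item One has $\max(\fc^+,2^{\aleph_1})\le\dim\Ainf\le2^{\fc}$.
\item An ordinal indexes a strictly ascending chain of primes of $\Ainf$ if and only if it is less than $\fc^+$. The same holds for descending chains.
\item Under the continuum hypothesis or Martin's axiom, $\Ainf$ has a chain of $2^{\fc}$ primes. The existence of such a chain is independent of ZFC.
\end{enumerate}
\end{corollary}

The proof applies to other rings as well. Call a totally ordered set \emph{$\kappa$-small} if it is isomorphic to a chain of subsets of a set of cardinality $\kappa$. Let $B^b=\Ainf[1/(\pi[t])]$ for any nonzero $t\in\fm$, and let $W(\fm)$ be the kernel of $\Ainf\to W(R/\fm)$.

\begin{theorem}\label{thm:variants}
\begin{enumerate}
\item Let $V$ be a perfect valuation ring over $\F_q$, not necessarily complete, whose value group has $\rho\ge1$ nonzero archimedean classes. Every $\fc$-small ordered set occurs as a chain of primes of $W(V)$, and every chain of primes of $W(V)$ is $\max(\rho,2)^{\aleph_0}$-small. The description of chains in Theorem~\ref{thm:main} holds for $W(V)$ if and only if $\rho\le\fc$.
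\item Theorem~\ref{thm:main} holds for $B^b$, for $\Ainf/([a]:a\in\fm)$, and for the localization of $\Ainf$ at $W(\fm)$.
\item Theorem~\ref{thm:main} holds for $K\langle T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\rangle$, for every perfectoid field $K$ and every $d\ge1$.
\end{enumerate}
\end{theorem}

The rings in (3) were shown to have uncountable dimension by Garzella \cite{Gar}. For $\rho>\fc$ we do not determine $\dim W(V)$, but Remark~\ref{rem:sharp} shows that the cardinal in (1) is the best possible in terms of $\rho$.

For the lower bound we compare growth rates of valuations along an ultrafilter. This idea goes back to Henriksen's work on entire functions \cite{Hen}; see also \cite{Kapo}. We choose the ultrafilter to fit the prescribed chain, by a variant of Hausdorff's construction of independent families. For the upper bound we follow Fargues--Fontaine \cite{FF} in treating Witt vectors as functions on a space of untilts. Among any $\fc^+$ elements of $\Ainf$ we find infinitely many such that, at each point, all but at most one have the same absolute value. The Brian\c{c}on--Skoda theorem converts this into relations between radicals.

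Section~\ref{sec:points} sets up the valuations that we use, and Section~\ref{sec:chains} constructs the chains. Section~\ref{sec:radicals} passes from pointwise inequalities to radicals. The proofs are completed in Section~\ref{sec:proof} by verifying the following elementary criterion.

\begin{lemma}\label{lem:criterion}
Let $A$ be a ring, $\kappa$ an infinite cardinal, and $k\ge1$. Suppose that every subset of $A$ of cardinality $\kappa^+$ contains $2k$ distinct elements such that the product of any $k$ of them lies in the radical of the ideal generated by the other $k$. Then every chain of primes of $A$ is $\kappa$-small.
\end{lemma}

\begin{proof}
Let $\cC$ be a chain of primes. The sets $\cC_f=\{\fP\in\cC:f\in\fP\}$, for $f\in A$, are final segments of $\cC$, so they are nested. The map $\fP\mapsto\{\cC_f:f\in\fP\}$ is an order embedding, so it suffices to show that there are at most $\kappa$ sets $\cC_f$. Otherwise we find $f_1,\dots,f_{2k}$ as in the hypothesis with $\cC_{f_1}\supsetneq\dots\supsetneq\cC_{f_{2k}}$. A prime in $\cC_{f_k}\setminus\cC_{f_{k+1}}$ contains $f_1,\dots,f_k$ but not $f_{k+1}\cdots f_{2k}$, a contradiction.
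\end{proof}

\section{Witt vectors and their points}\label{sec:points}

A \emph{valuation} on a ring means a map $w$ to $\R\cup\{\infty\}$ with $w(0)=\infty$, $w(1)=0$, $w(fg)=w(f)+w(g)$ and $w(f+g)\ge\min(w(f),w(g))$. A \emph{valued field} carries a valuation in this sense, possibly trivial, which is denoted by $v$. When arbitrary ordered groups of values are allowed, we say \emph{Krull valuation}. If $u$ is a nonnegative Krull valuation on a ring and $\gamma>0$ lies in its value group, then
\begin{equation}\label{eq:real}
u_\gamma(f)=\sup\{r\in\Q:r\gamma\le u(f)\}
\end{equation}
is a valuation with values in $[0,\infty]$.

For a perfect $\F_q$-algebra $S$, the ring $W(S)$ is the unique $\pi$-adically complete, $\pi$-torsion-free $\OO_E$-algebra with reduction $S$. Its elements have unique expansions $\sum_{i\ge0}[a_i]\pi^i$, functorial in $S$ \cite[Sect.~1.2]{FF}.

From now on $V$ is a perfect valuation ring over $\F_q$ of any rank. A valuation $v\colon V\to[0,\infty]$ has a \emph{support} $\fq=\{v=\infty\}$ and a \emph{center} $\fp=\{v>0\}$. It defines the valuation ring $(V/\fq)_{\fp}$ of $\Frac(V/\fq)$. Hence no prime lies strictly between $\fq$ and $\fp$, and the pair $(\fq,\fp)$ determines $v$ up to a positive factor. If $\fq\ne\fp$ and $s>0$, then
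\begin{equation}\label{eq:gauss}
\sum_i[a_i]\pi^i\longmapsto\inf_i\{i+s\,v(a_i)\}
\end{equation}
is a valuation on $W(V)$. Up to scaling, it is the pullback of a Gauss valuation of \cite[Sect.~1.4]{FF} for the completion of $\Frac(V/\fq)$.

We also recall orders of vanishing; see \cite[Thm.~3.3.1 and Sect.~3.4.1]{FF} and \cite[Sect.~3]{Du}. For nonzero $b\in\fm$, the quotient $\Ainf/(\pi-[b])$ is the ring of integers of a complete valued field $L_b$, and the resulting map $\theta_b\colon B^b\to L_b$ satisfies $v(\theta_b[a])=v(a)$. The $(\pi-[b])$-adic completion of $\Ainf[1/\pi]$ is a discrete valuation ring with residue field $L_b$. This gives a nonnegative valuation $\ord_b$ on $B^b$, with $\ord_b(\pi-[b])=1$, and with $\ord_b(f)=0$ exactly when $\theta_b(f)\ne0$.

For the upper bounds, fix $d\ge0$ and consider the domain
\[
\cA=W(V)[T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}].
\]
Theorem~\ref{thm:main} needs only the case $V=R$ and $d=0$.

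\begin{definition}
A \emph{point} of $\cA$ is a valuation $w\colon\cA\to[0,\infty]$ with $w(\pi)>0$. The \emph{coordinates} of $F=\sum_{\nu}\sum_i[a_{\nu,i}]\pi^iT^\nu\in\cA$ are the family $a(F)=(a_{\nu,i})$ in $V$, indexed by the countable set $\mathbb Z[1/p]_{\ge0}^d\times\mathbb Z_{\ge0}$.
\end{definition}

The next lemma describes a point by $d+1$ parameters in characteristic $p$.

\begin{lemma}\label{lem:tilt}
Let $w$ be a point of $\cA$. There are a valued field $\Omega$ over $\F_q$, an $\F_q$-algebra map $\iota\colon V\to\OO_\Omega$, and a tuple $z\in\Omega^{d+1}$ with the following properties.
\begin{itemize}
\item[(a)] One has $w([a])=v(\iota a)$ for $a\in V$.
\item[(b)] If $F,G\in\cA$ satisfy $v(Q(z,\iota a(F)))=v(Q(z,\iota a(G)))$ for every polynomial $Q$ over $\F_q$, then $w(F)=w(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w=v\circ\psi$, where $\psi\colon\cA\to\OO_C$ is a ring map and $C$ is a complete, algebraically closed, nontrivially valued field. Its residue characteristic is $p$. Let $\Omega=C^\flat=\varprojlim_{x\mapsto x^p}C$ be its tilt, which is $C$ itself in characteristic $p$. The projection $c\mapsto c^\sharp$ to $C$ is multiplicative, surjective, and preserves valuations. Fontaine's map
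\[
\theta\colon W(\OO_\Omega)\to\OO_C,\qquad \sum[c_i]\pi^i\mapsto\sum c_i^\sharp\psi(\pi)^i,
\]
is a ring map \cite[Sect.~2.1]{FF}. Put $\iota(a)=(\psi[a^{1/p^n}])_n$. This is a ring map, since $\OO_\Omega=\varprojlim\OO_C/\psi(\pi)$ and $[-]$ is additive modulo $\pi$. It satisfies (a).

Choose $z_0$ with $z_0^\sharp=\psi(\pi)$, and put $z_j=(\psi(T_j^{1/p^n}))_n$ for $1\le j\le d$. As $w(\pi)>0$, we have $\psi(F)=\theta(\widetilde F)$ for all $F\in\cA$, where
\[
\widetilde F=\sum_\nu[z_1^{\nu_1}\cdots z_d^{\nu_d}]\sum_i[\iota a_{\nu,i}]\pi^i.
\]

Let $F,G$ be as in (b), and let $L\subseteq\Omega$ be the perfect closure of $\F_q(z,\iota a(F))$. The hypothesis gives an isometric $\F_q$-embedding $\tau\colon L\to\Omega$ that fixes $z$ and sends $\iota a(F)$ to $\iota a(G)$. Then $\widetilde F\in W(\OO_L)$ and $W(\tau)\widetilde F=\widetilde G$. So it suffices to show that the nonnegative valuations $u=v\circ\theta$ and $u'=v\circ\theta\circ W(\tau)$ agree on $W(\OO_L)$. Both send $[a]$ to $v(a)$ and $\pi-[z_0]$ to $\infty$.

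If $z_0=0$, both send $[a]+\pi H'$ to $v(a)$. Otherwise $\gamma=v(z_0)$ lies in $(0,\infty)$, and we prove
\[
\min(u(H),n\gamma)=\min(u'(H),n\gamma)\qquad\text{for all }H\in W(\OO_L)
\]
by induction on $n$, the case $n=0$ being clear. Write $H=[a]+\pi H'$. If $v(a)<\gamma$, then $u(H)=v(a)=u'(H)$. If $v(a)\ge\gamma$, put $H''=[a/z_0]+H'\in W(\OO_L)$. Then $H\equiv[z_0]H''$ modulo $\pi-[z_0]$. So $u(H)=\gamma+u(H'')$ and $u'(H)=\gamma+u'(H'')$, and the induction hypothesis applies to $H''$.
\end{proof}

\section{Growth rates and chains of prime ideals}\label{sec:chains}

Let $\Phi$ be the set of integer sequences $(\varphi(n))_{n\ge1}$ with $0\le\varphi(n)\le n^2$.

\begin{lemma}\label{lem:growth}
Let $(w_n)_{n\ge1}$ be valuations on a ring $A$ with $\inf_nw_n(f)>-\infty$ for each $f\in A$, and let $c_n\ge1$ be real numbers. Suppose that for each $\varphi\in\Phi$ there is $f\in A$ with $w_n(f)=c_np^{\varphi(n)}$ for all $n$. Then every $\fc$-small ordered set is isomorphic to a chain of primes of $A$.

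These primes can be chosen to contain every $f$ with $w_n(f)\ge nc_np^{n^2}$ for $n\gg0$, and no $f$ for which the sequence $w_n(f)$ is bounded.
\end{lemma}

\begin{proof}
Let $\cC$ be a chain of subsets of $X=\{0,1\}^{\N}$. Write $x\prec y$ if some member of $\cC$ contains $y$ but not $x$. Since $\cC$ is a chain, this is a strict partial order.

There are countably many functions $X\to\mathbb Z_{\ge1}$ that depend on only finitely many coordinates. List them as $\sigma_1,\sigma_2,\dots$, each infinitely often. By inserting copies of the constant function $1$, arrange that $\sigma_n\le n$. For $x\prec y$ put
\[
D_{x,y}=\{n:\sigma_n(x)<\sigma_n(y)\}.
\]
A finite subset of $X$ has a strictly $\prec$-increasing map to $\mathbb Z_{\ge1}$, and this map is the restriction of infinitely many $\sigma_n$. So all finite intersections of the sets $D_{x,y}$ are infinite, and some nonprincipal ultrafilter $\cU$ contains them all. The $w_n$ induce a Krull valuation $w\colon A\to(\R^{\N}/\cU)\cup\{\infty\}$.

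For $x\in X$ choose $f_x$ with $w_n(f_x)=c_np^{n\sigma_n(x)}$ for all $n$. For $C\in\cC$, let $H_C\subseteq\R^{\N}/\cU$ be the convex subgroup generated by $1$ and the $w(f_x)$ with $x\notin C$. Put
\[
\fP_C=\{f\in A:w(f)>h\text{ for all }h\in H_C\}.
\]
Each $w(f)$ is bounded below by an integer, so it lies either in $H_C$ or above $H_C$. Thus $\fP_C$ is a prime ideal. Clearly $C\subseteq C'$ implies $\fP_C\subseteq\fP_{C'}$.

If $x\notin C$, then $f_x\notin\fP_C$. If $y\in C$, then every $x\notin C$ satisfies $x\prec y$, and $w_n(f_y)\ge p^nw_n(f_x)$ for $n\in D_{x,y}$. Also $w_n(f_y)\ge p^n$ for all $n$. Hence $f_y\in\fP_C$. So $C\mapsto\fP_C$ is an order embedding. The last assertion holds because $H_C$ contains $1$ and lies in the convex subgroup generated by the class of $(c_np^{n^2})_n$.
\end{proof}

\begin{proposition}\label{prop:lower}
Every $\fc$-small ordered set occurs as a chain of primes in $\Ainf$, and in each of the rings of Theorem~\ref{thm:variants}.
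\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:growth} in each case.

\medskip\noindent
\textbf{Construction in $W(V)$.}
Choose a nonzero nonunit $t\in V$. By \eqref{eq:real}, there is a valuation $v\colon V\to[0,\infty]$ with $v(t)=1$. For $V=R$, it is the given valuation, rescaled. Let $w_n$ be the valuation \eqref{eq:gauss} for $s=s_n=p^{2n^3}$. Given $\varphi\in\Phi$, put
\[
i_n=p^{\varphi(n)+n^3},\qquad \epsilon_n=p^{\varphi(n)-n^3},\qquad f=\sum_{n\ge1}[t^{\epsilon_n}]\pi^{i_n}.
\]
Since $(n+1)^3-n^3>(n+1)^2$, we have $i_{n+1}\ge2i_n$ and $\epsilon_n\ge2\epsilon_{n+1}$. Also $s_n\epsilon_n=i_n$. So $i_m\ge2i_n$ for $m>n$, and $s_n\epsilon_m\ge2i_n$ for $m<n$. Therefore
\begin{equation}\label{eq:value}
w_n(f)=\inf_m\{i_m+s_n\epsilon_m\}=2i_n,
\end{equation}
and Lemma~\ref{lem:growth} applies with $c_n=2p^{n^3}$.

Suppose $V=R$. If $a\in\fm$, then $w_n([a])=p^{2n^3}v(a)\ge nc_np^{n^2}$ for $n\gg0$. If $g\notin W(\fm)$, then some coordinate of $g$ is a unit, so $w_n(g)$ is bounded. Our primes thus lie between $([a]:a\in\fm)$ and $W(\fm)$. This treats the last two rings in Theorem~\ref{thm:variants}(2).

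\medskip\noindent
\textbf{Construction in the Tate algebra.}
Rescale the valuation of $K$ so that $v(\varpi)=1$ for some $\varpi\in K$. The Gauss valuations
\[
w_n\Bigl(\sum_\nu a_\nu T^\nu\Bigr)=\inf_\nu\{v(a_\nu)+s_n\nu_1\}
\]
are bounded below by $\inf_\nu v(a_\nu)$. The element $f=\sum_n\varpi^{i_n}T_1^{\epsilon_n}$ again satisfies \eqref{eq:value}.

\medskip\noindent
\textbf{Construction in $B^b$.}
We use the infinite products of \cite[Sect.~5]{Du}, with exponents $l_n=pn+1$ prime to $p$ as in \cite{Wang}. Choose nonzero $b_n\in\fm$ with $v(b_n)$ strictly decreasing and $\sum_nl_np^{n^2}v(b_n)\le1=v(t)$. Given $\varphi\in\Phi$, put $m_n=p^{\varphi(n)}$ and $u_n=\pi/[b_n]$. For a finite set $S$ of indices, put
\[
G_S=[t]\prod_{n\in S}(1-u_n^{l_n})^{m_n}.
\]
The choice of the $b_n$ ensures that $G_S\in\Ainf$, and that $G_S\in[b_n]^{l_nm_n}\Ainf$ for $n\notin S$. Hence $G_{S\cup\{n\}}-G_S\in\pi^{l_n}\Ainf$. So the $\pi$-adic limits $g=\lim_NG_{\{1,\dots,N\}}$ and $h_j=\lim_NG_{\{1,\dots,N\}\setminus\{j\}}$ exist in $\Ainf$, and $g=(1-u_j^{l_j})^{m_j}h_j$.

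The element $\theta_{b_j}(u_n)$ has negative valuation for $n<j$ and positive valuation for $n>j$. So the images of the partial products of $h_j$ have a finite valuation independent of $N\ge j$, and $\theta_{b_j}(h_j)\ne0$. Moreover, $\theta_{b_j}(1+u_j+\dots+u_j^{l_j-1})=l_j\ne0$. It follows that $\ord_{b_j}(g)=m_j$. Lemma~\ref{lem:growth} applies with $w_n=\ord_{b_n}$ and $c_n=1$.
\end{proof}

\section{Points and radicals}\label{sec:radicals}

This section uses three known results.
\begin{itemize}
\item An element $h$ of a domain $A$ is integral over an ideal $J$ if $h\in J\OO$ for every valuation ring $\OO$ of $\Frac A$ containing $A$ \cite[Sect.~6.8]{HS}.
\item If an ideal $J$ of a regular noetherian ring is generated by $l$ elements, then the integral closure of $J^l$ lies in $J$. This is the Brian\c{c}on--Skoda theorem of Lipman--Sathaye \cite{LS}; see also \cite[Thm.~13.3.3]{HS}.
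\item A perfect valuation ring over $\F_q$ is a filtered union of smooth $\F_q$-algebras. This follows from Temkin's inseparable local uniformization \cite{Tem}; see \cite[Sect.~4]{AD}.
\end{itemize}

\begin{proposition}\label{prop:null}
Let $g,f_1,\dots,f_k\in\cA$ satisfy $w(g)\ge\min_iw(f_i)$ at every point $w$. Then $g^{2k+2}\in(f_1,\dots,f_k,\pi^m)$ for every $m\ge1$.
\end{proposition}

\begin{proof}
Put $J=(f_1,\dots,f_k,\pi^m)$ and $h=g^2$. We first show that $h$ is integral over $J$. If not, there is a Krull valuation $u$ of $\Frac\cA$, nonnegative on $\cA$, with
\[
2u(g)<\gamma:=\min\{u(f_1),\dots,u(f_k),mu(\pi)\}.
\]
The valuation $w=u_\gamma$ of \eqref{eq:real} has $w(\pi)\ge1/m$, so it is a point. But $w(f_i)\ge1$ for all $i$ and $w(g)\le1/2$, contrary to the hypothesis. Thus there is an equation
\begin{equation}\label{eq:integral}
h^r+\sum_{j=1}^rH_j(f_1,\dots,f_k,\pi^m)h^{r-j}=0,
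\end{equation}
where $H_j$ is a homogeneous polynomial of degree $j$ over $\cA$. Put $M=mr$.

Next we approximate $\cA/\pi^M$ by reductions of regular rings. Let $S$ be a smooth $\F_q$-algebra, and let $\widetilde S$ be the $\pi$-adic completion of a smooth lift of $S$ to $\OO_E$. This ring is regular and noetherian. By formal smoothness, the $q$-Frobenius of $S$ lifts to an $\OO_E$-algebra endomorphism $\phi$ of $\widetilde S$. The $\pi$-adic completion of $\varinjlim_\phi\widetilde S$ is $\pi$-torsion-free with reduction $S_{\mathrm{perf}}$, so it is $W(S_{\mathrm{perf}})$. Hence
\[
W(S_{\mathrm{perf}})/\pi^M=\varinjlim\nolimits_\phi\widetilde S/\pi^M.
\]
By the third result above, $V$ is a filtered colimit of rings $S_{\mathrm{perf}}$. The functor $W(-)/\pi^M$ commutes with filtered colimits, as one sees from the $\pi$-expansions. It follows that any solution in $\cA/\pi^M$ of a polynomial equation over $\OO_E$ is the image of a solution in $B/\pi^M$ under an $\OO_E$-algebra map, for some regular noetherian ring
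\[
B=\widetilde S[T_1^{1/p^n},\dots,T_d^{1/p^n}].
\]

Apply this to \eqref{eq:integral}, regarding $h$, the $f_i$, and the coefficients of the $H_j$ as unknowns. Lift the solution to $B$, writing $\tilde h$ and $\tilde f_i$ for the lifts, and put $\widetilde J=(\tilde f_1,\dots,\tilde f_k,\pi^m)$. The left side of the lifted equation lies in $\pi^{mr}B\subseteq\widetilde J^r$, so $\tilde h$ is integral over $\widetilde J$. Then $\tilde h^{k+1}$ is integral over $\widetilde J^{k+1}$, and the Brian\c{c}on--Skoda theorem gives $\tilde h^{k+1}\in\widetilde J$. Mapping to $\cA/\pi^M$, we obtain $h^{k+1}\in J+\pi^M\cA=J$.
\end{proof}

Because the exponent is independent of $m$, the next lemma will let us pass to the limit. It is a special case of a known nilpotence property of derived complete rings \cite[More on Algebra]{Sta}, and we include a direct proof.

\begin{lemma}\label{lem:closure}
Let $A$ be complete and separated with respect to an ideal $\fa=(t_1,\dots,t_r)$, and let $J$ be a finitely generated ideal. If $h\in J+\fa^m$ for all $m$, then $h^{2^r}\in J$.
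\end{lemma}

\begin{proof}
First let $t\in\fa$, let $I=(y_1,\dots,y_l)$, and suppose that $g\in I+(t^n)$ for all $n$. We claim that $g^2\in I$. Write $g\equiv t^nc_n$ modulo $I$, with $c_0=g$. Then
\[
g(c_n-tc_{n+1})\equiv c_n(t^nc_n-t^{n+1}c_{n+1})\equiv0\pmod I,
\]
say $g(c_n-tc_{n+1})=\sum_ib_{n,i}y_i$. The claim follows from
\[
g^2=\sum_{n\ge0}t^ng(c_n-tc_{n+1})=\sum_i\Bigl(\sum_{n\ge0}t^nb_{n,i}\Bigr)y_i.
\]

We now show by induction on $j$ that $h^{2^j}\in J+(t_{j+1}^m,\dots,t_r^m)$ for all $m$. The case $j=0$ holds because $\fa^{rm}\subseteq(t_1^m,\dots,t_r^m)$. To pass from $j$ to $j+1$, apply the claim to $g=h^{2^j}$, $t=t_{j+1}$ and $I=J+(t_{j+2}^m,\dots,t_r^m)$. The case $j=r$ is the lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Define the \emph{profile} of $f=\sum[a_i]\pi^i\in W(V)$ to be the sequence of ideals $\fr_n=\sqrt{(a_0,\dots,a_n)}$ of $V$. Profiles are needed only for Theorem~\ref{thm:variants}(1). The upper bounds all come from the following statement.

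\begin{lemma}\label{lem:key}
Let $\fa\subseteq\cA$ be a finitely generated ideal containing $\pi$, let $A$ be the $\fa$-adic completion of $\cA$, and let $(f_\alpha)_{\alpha<\fc^+}$ be a family in $A$. Assume one of the following:
\begin{itemize}
\item[(a)] $\Spec V$ is at most countable;
\item[(b)] $d=0$ and $\fa=(\pi)$, so that $A=W(V)$, and all $f_\alpha$ have the same profile.
\end{itemize}
Then there is an infinite set $\Lambda\subseteq\fc^+$ such that, for any subsets $\Lambda_1,\Lambda_2\subseteq\Lambda$ with $d+2$ elements each,
\[
\prod_{\alpha\in\Lambda_1}f_\alpha\in\sqrt{(f_\beta:\beta\in\Lambda_2)}.
\]
\end{lemma}

We also note that a $\kappa$-small ordered set has at most $\kappa$ pairs of consecutive elements. Indeed, for consecutive members $C\subsetneq C'$ of a chain of sets, the differences $C'\setminus C$ are nonempty and pairwise disjoint.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:variants} assuming Lemma~\ref{lem:key}]
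Proposition~\ref{prop:lower} supplies the chains. In case (a), Lemmas~\ref{lem:key} and~\ref{lem:criterion} show that every chain of primes of $A$ is $\fc$-small. This property passes to quotients and localizations. Taking $V=R$, $d=0$ and $\fa=(\pi)$ proves Theorem~\ref{thm:main} and Theorem~\ref{thm:variants}(2).

For Theorem~\ref{thm:variants}(3), take $E=\Q_p$, $V=\OO_{K^\flat}$ and $\fa=(p,[t])$, where $t\in V$ is a nonzero nonunit. Fontaine's surjection $W(V)\to\OO_K$ sends $(p,[t])$ to an ideal of definition. So it induces a surjection from $A$ to $\OO_K\langle T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\rangle$, and the Tate algebra is a localization of the latter ring.

For Theorem~\ref{thm:variants}(1), put $\kappa=\max(\rho,2)^{\aleph_0}\ge\fc$. The radicals of finitely generated ideals of $V$ are $0$, $V$, and one prime for each nonzero archimedean class. So there are at most $\kappa$ profiles, and among any $\kappa^+$ elements of $W(V)$ there are $\fc^+$ with the same profile. By case (b) and Lemma~\ref{lem:criterion}, every chain of primes is $\kappa$-small. If $\rho\le\fc$, then $\kappa=\fc$. If $\rho>\fc$, then $\Spec V\subseteq\Spec W(V)$ is a chain with $\rho$ consecutive pairs, so it is not $\fc$-small.
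\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We recall a classical construction. Let $\lambda$ be an infinite cardinal with $2^{<\lambda}\le\fc$. Order $\{0,1\}^\lambda$ lexicographically, and let $D$ be the set of eventually zero sequences. Then $|D|\le\fc$, and $x\mapsto\{y\in D:y\le x\}$ is an order embedding. So $\Ainf$ has a chain of $2^\lambda$ primes. One may take $\lambda=\aleph_1$, or the least $\lambda$ with $2^\lambda>\fc$. Together with $\ded\fc\le2^\fc$, this gives (1).

Under either axiom in (3), one may take $\lambda=\fc$. The existence of a chain of $2^\fc$ subsets of $\R$ is independent of ZFC by \cite[Cor.~1.3]{CR}; see also \cite{Bau,Mit}. This gives (3). Finally, an ordered set of cardinality at most $\fc$ is $\fc$-small, by taking initial segments, while $\fc^+$ and its reverse have $\fc^+$ consecutive pairs. This gives (2).
\end{proof}

\medskip\noindent
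\textbf{Construction of $\Lambda$.}
The set $\Lambda$ comes from a statement about valued fields. The last step of its proof is the argument behind domination by the residue field over a maximally complete base, as in Haskell--Hrushovski--Macpherson \cite[Ch.~12]{HHM}. We use the following standard facts.
\begin{itemize}
\item[(i)] A valued field of characteristic $p$ embeds isometrically in a Hahn field $k(\!(x^\R)\!)$ with $k$ algebraically closed, and such a field is spherically complete \cite{Kapl,Poo}.
\item[(ii)] Two valued extensions of a valued field embed over it, isometrically, in a common valued field.
\item[(iii)] A finite-dimensional normed space over a spherically complete field has an orthogonal basis \cite[Sect.~2.4.4]{BGR}.
\item[(iv)] A family of countable sets indexed by $\fc^+$ has a subfamily, with $\fc^+$ indices, whose pairwise intersections all coincide. This is the $\Delta$-system lemma \cite[Thm.~II.1.6]{Kun}, which applies because $\fc^{\aleph_0}=\fc$.
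\end{itemize}

\begin{lemma}\label{lem:hahn}
Let $(K_j)$ be a countable family of valued fields over $\F_q$, let $I$ be a countable set, and let $a_{j,\alpha}\in K_j^I$ for all $j$ and all $\alpha<\fc^+$. There is an infinite set $\Lambda\subseteq\fc^+$ with the following property. For every $j$, every valued extension $\Omega$ of $K_j$, every $e\ge1$ and every $z\in\Omega^e$, there is $\Lambda'\subseteq\Lambda$ with $|\Lambda\setminus\Lambda'|\le e$ such that
\[
v(Q(z,a_{j,\alpha}))=v(Q(z,a_{j,\beta}))
\]
for all $\alpha,\beta\in\Lambda'$ and all polynomials $Q$ over $\F_q$.
\end{lemma}

\begin{proof}
By (i) and (ii), we may assume that $K_j=k_j(\!(x^\R)\!)$ with $k_j$ algebraically closed. Fix a transcendence basis $\cB_j$ of $k_j$ over $\F_q$. Well-ordered subsets of $\R$ are countable, so each Hahn series has countably many nonzero coefficients. Hence there is a countable set $\cB_{j,\alpha}\subseteq\cB_j$ such that all entries of $a_{j,\alpha}$ lie in $K_{j,\alpha}=k_{j,\alpha}(\!(x^\R)\!)$, where $k_{j,\alpha}$ is the algebraic closure of $\F_q(\cB_{j,\alpha})$ in $k_j$. Note that $|K_{j,\alpha}|=\fc$.

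Apply (iv) to the sets $\bigsqcup_j\cB_{j,\alpha}$. Keeping $\fc^+$ indices, we may assume that $\cB_{j,\alpha}\cap\cB_{j,\beta}=\cB_{j,*}$ is independent of $\alpha\ne\beta$. There are at most $\fc$ functions $j\mapsto|\cB_{j,\alpha}\setminus\cB_{j,*}|$, so we may also assume that this function is independent of $\alpha$. Define $k_{j,*}$ and $K_{j,*}$ from $\cB_{j,*}$ as above, and fix one remaining index $\alpha_0$.

For all $j$ and $\alpha$, choose a $k_{j,*}$-isomorphism $k_{j,\alpha}\to k_{j,\alpha_0}$. Acting on coefficients, it gives an isometric $K_{j,*}$-isomorphism $\tau_{j,\alpha}\colon K_{j,\alpha}\to K_{j,\alpha_0}$. The family $(\tau_{j,\alpha}(a_{j,\alpha}))_j$ takes at most $\fc^{\aleph_0}=\fc$ values, so it is constant on an infinite set $\Lambda$ of indices.

Now fix $j$, $\Omega$ and $z$, and drop $j$ from the notation. By construction,
\begin{equation}\label{eq:constant}
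v(P(a_\alpha))\text{ is independent of }\alpha\in\Lambda\text{ for each polynomial }P\text{ over }K_*.
\end{equation}
Let $\ell$ be the residue field of $K_*(z)$, viewed inside the residue field of $\Omega$. Its transcendence degree over $k_*$ is at most $e$. Let $\Lambda'$ be the set of $\alpha\in\Lambda$ for which $\cB_\alpha\setminus\cB_*$ is algebraically independent over $\ell$.

Suppose that $\alpha_1,\dots,\alpha_n\in\Lambda\setminus\Lambda'$ are distinct. Choose finite sets $Y_i\subseteq\cB_{\alpha_i}\setminus\cB_*$, each algebraically dependent over $\ell$. They are disjoint, and their union is algebraically independent over $k_*$. So
\[
\sum_i|Y_i|\le\operatorname{trdeg}\bigl(\ell(Y_1,\dots,Y_n)/k_*\bigr)\le e+\sum_i(|Y_i|-1).
\]
Hence $n\le e$, that is, $|\Lambda\setminus\Lambda'|\le e$.

Let $Q$ be a polynomial over $\F_q$. The monomials in $z$ occurring in $Q(z,Y)$ span a finite-dimensional $K_*$-subspace of $K_*(z)$. By (iii), it has an orthogonal basis $u_1,\dots,u_r$. Since $v(K_*^\times)=\R$, we may arrange that all $v(u_i)=0$. The residues of the $u_i$ in $\ell$ are then linearly independent over $k_*$. Write
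\[
Q(z,Y)=\sum_iu_iP_i(Y),
\]
where the $P_i$ are polynomials over $K_*$.

For $\alpha\in\Lambda'$, the fields $\ell$ and $k_\alpha$ are algebraically independent over $k_*$. As $k_*$ is algebraically closed, they are linearly disjoint over it. So the residues of the $u_i$ remain linearly independent over $k_\alpha$, the residue field of $K_\alpha$. Since $P_i(a_\alpha)\in K_\alpha$, we obtain
\[
v(Q(z,a_\alpha))=\min_iv(P_i(a_\alpha)).
\]
By \eqref{eq:constant}, this does not depend on $\alpha\in\Lambda'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $\fa$ is finitely generated, $A$ is $\fa A$-adically complete and $A/\fa^mA=\cA/\fa^m$. Choose $F_{\alpha,m}\in\cA$ congruent to $f_\alpha$ modulo $\fa^mA$. In case (b), take $F_{\alpha,m}=f_\alpha$. By Lemma~\ref{lem:tilt}(a), each point $w$ induces a valuation $w_V(a)=w([a])$ on $V$.

We claim that there are countably many valuations $v_j\colon V\to[0,\infty]$ such that every point $w$ satisfies at least one of the following:
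\begin{itemize}
\item[(I)] $w_V$ is a positive multiple of some $v_j$;
\item[(II)] for each $m$, the value $w(F_{\alpha,m})$ is independent of $\alpha$.
\end{itemize}
In case (a), there are only countably many possible supports and centers, so we can arrange that (I) always holds. In case (b), let $(\fr_n)$ be the common profile, and let $\fq$ and $\fp$ be the support and center of $w_V$. If all $\fr_n$ lie in $\fq$, then $w(f_\alpha)=\infty$ for all $\alpha$. Otherwise, let $n$ be least with $\fr_n\not\subseteq\fq$. If $\fr_n\not\subseteq\fp$, then the coordinates $a_0,\dots,a_{n-1}$ of each $f_\alpha$ lie in $\fq$ and $a_n\notin\fp$, so $w(f_\alpha)=w(\pi^n)$. Thus (II) holds unless $\fq\subsetneq\fr_n\subseteq\fp$. In that event $\fr_n$ is prime, so $\fp=\fr_n$ and $\fq$ is the prime immediately below it. There are countably many such pairs $(\fq,\fp)$, which proves the claim.

Let $K_j$ be the fraction field of $V$ modulo the support of $v_j$, valued by $v_j$. Let $a_{j,\alpha}$ be the image in $K_j$ of the countable family $(a(F_{\alpha,m}))_{m\ge1}$. Take $\Lambda$ as in Lemma~\ref{lem:hahn}.

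For every point $w$, there is then $\Lambda'\subseteq\Lambda$ with $|\Lambda\setminus\Lambda'|\le d+1$ such that, for each $m$, the value $w(F_{\alpha,m})$ is independent of $\alpha\in\Lambda'$. This is clear in case (II). In case (I), rescale $w$ so that $w_V=v_j$. The field $\Omega$ of Lemma~\ref{lem:tilt} is then a valued extension of $K_j$. Lemma~\ref{lem:hahn}, with $e=d+1$, provides $\Lambda'$, and Lemma~\ref{lem:tilt}(b) gives the equality of values.

Let $\Lambda_1,\Lambda_2\subseteq\Lambda$ have $k=d+2$ elements each. Both meet $\Lambda'$, and $w$ is nonnegative. Therefore
\[
w\Bigl(\prod_{\alpha\in\Lambda_1}F_{\alpha,m}\Bigr)\ge\min_{\beta\in\Lambda_2}w(F_{\beta,m})
\]
for every point $w$ and every $m$. By Proposition~\ref{prop:null}, the $(2k+2)$-th power of this product lies in $(F_{\beta,m}:\beta\in\Lambda_2)+\pi^m\cA$. Since $\pi\in\fa$, it follows that
\[
\Bigl(\prod_{\alpha\in\Lambda_1}f_\alpha\Bigr)^{2k+2}\in(f_\beta:\beta\in\Lambda_2)+\fa^mA\qquad\text{for all }m.
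\]
Lemma~\ref{lem:closure} completes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
For every infinite $\rho$, the cardinal $\rho^{\aleph_0}$ in Theorem~\ref{thm:variants}(1) cannot be lowered. Order the pairs $(n,\xi)$, for $n\ge1$ and $\xi<\rho$, by decreasing $n$ and then by increasing $\xi$. Let $\Gamma$ be the ordered direct sum of copies of $\Q$ with these archimedean classes, and let $V$ be the valuation ring of $\F_q(\!(x^\Gamma)\!)$. Choose $t_{n,\xi}\in V$ whose value has class $(n,\xi)$, and fix a nonprincipal ultrafilter $\cU$ on $\N$.

For $\eta\in\rho^{\N}$, let $o_{\eta,n}(f)$ be the $\pi$-adic order of the image of $f\in W(V)$ in $W\bigl(V/\sqrt{(t_{n,\eta(n)})}\bigr)$. This is a valuation. Put
\[
\fP_\eta=\Bigl\{f:\lim_{\cU}\frac{o_{\eta,n}(f)}{n!}=\infty\Bigr\},\qquad f_\eta=\sum_{n\ge1}[t_{n,\eta(n)}]\pi^{n!}.
\]
The $\fP_\eta$ are primes, and they decrease as $\eta$ increases in $\rho^{\N}/\cU$. The value $o_{\eta,n}(f_\zeta)$ is $(n+1)!$ if $\zeta(n)\ge\eta(n)$, and is $n!$ otherwise. So $f_\zeta\in\fP_\eta$ exactly when $\zeta\ge\eta$ modulo $\cU$, and our chain is the reverse of $\rho^{\N}/\cU$. This ultrapower has cardinality $\rho^{\aleph_0}$, and each of its elements has an immediate successor. Hence the chain is not $\kappa$-small for any $\kappa<\rho^{\aleph_0}$.
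\end{remark}

\end{document}
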